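\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\join}{\mathbin{\diamondsuit}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The bottleneck theorem without necks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuperberg's bottleneck theorem is a sharp lower bound for the volume of the
filled join of a spacelike neck and a timelike neck of the unit pseudospheres
in an indefinite inner product space. We extend it, with the same constant and
with its case of equality, to arbitrary compact sets that encircle the
pseudospheres. There is no causality or regularity hypothesis. Each set is
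replaced by the part of the pseudosphere in its convex hull with the origin, an
operation that does not change a neck. In particular, we find the least volume
of a convex body whose support function dominates $\sqrt{|Q|}$, for a quadratic
form $Q$ of any signature. Some hull is needed: without it, the inequality is
false as soon as one neck may tilt past the light cone, by however small an
angle. We also prove Kuperberg's conjecture on the inner product of two
spacelike necks in its first open signature, $(3,3)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $a,b \ge 1$ and $n = a+b$. We write $\R^{(a,b)}$ for the space of vectors
$x = (x_+,x_-) \in \R^a \times \R^b$ with the indefinite inner product
$$x \cdot y = \langle x_+,y_+\rangle - \langle x_-,y_-\rangle,
  \qquad Q(x) = x \cdot x.$$
Angle brackets, absolute values and volumes are Euclidean. The unit
pseudospheres are $H^\pm = \{Q = \pm 1\}$. For two sets $X$ and $Y$, let
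$$X \join Y = \{sx+ty \mid x \in X,\ y \in Y,\ s,t \ge 0,\ s+t \le 1\}$$
be their \emph{filled join}. The unit spheres of $\R^a$ and $\R^b$ lie in $H^+$
and $H^-$, and their filled join is the body $D_{a,b} = \{|x_+|+|x_-| \le 1\}$.
If $B_k$ is the unit $k$-ball, then the volume of $D_{a,b}$ is
$$\beta_{a,b} = \frac{a!\,b!}{n!}(\Vol B_a)(\Vol B_b).$$
The image of these two spheres under an element of $\mathrm{O}(a,b)$ will be
called a \emph{standard pair}.

A \emph{section} of $H^+$ is its intersection with the graph of a positively
homogeneous Lipschitz map $z:\R^a \to \R^b$ such that $|z(u)| < |u|$ for
$u \ne 0$. The \emph{slope} of the section is the Lipschitz constant of $z$. A
\emph{neck} is a smooth section with slope less than 1, that is, a spacelike
one. A \emph{weak neck} is a section with slope at most 1. The same terms apply
to $H^-$, using maps $w:\R^b \to \R^a$. Kuperberg posed the problem of minimizing
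the filled join of two necks in \cite{K99}, and solved it in \cite{K08} with a
Gauss linking integral.

\begin{theorem}[Kuperberg]\label{th:kup}
If $N^\pm$ are necks of $H^\pm$, then $\Vol(N^+ \join N^-) \ge \beta_{a,b}$,
with equality exactly for standard pairs.
\end{theorem}

His application was the Bourgain--Milman inequality \cite{BM}, with a constant
within a factor of $\pi/4$ per dimension of Mahler's conjecture. Berndtsson
\cite{B} found a shorter proof of that application, and a version for convex
functions, by complex integration. The symmetric Mahler conjecture itself has
now been proved in a preprint of OpenAI \cite{OAI}. That result supersedes the
application, but not Theorem~\ref{th:kup}, which holds in every signature and
has different extremals.

The causal hypothesis in Theorem~\ref{th:kup} does two jobs. It makes the volume
integrand positive, and it keeps the join from covering a point more than once.
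The linking number, on the other hand, only requires cycles that go around the
holes of $H^\pm$. We will show that going around the holes is enough, even in
the following weak sense. Say that a compact set $X^\pm \subset \R^{(a,b)}$
\emph{encircles} $H^\pm$ if for every $\xi \in H^\pm$ there is an $x \in X^\pm$
with $x \cdot \xi \ge 1$. In words, $X^\pm$ reaches or passes every tangent
hyperplane of $H^\pm$. Every compact subset of $H^\pm$ whose inclusion is not
null-homotopic has this property (Lemma~\ref{l:essential}). Define
$$\hat X^\pm = H^\pm \cap \conv(X^\pm \cup \{0\}).$$

\begin{theorem}[Main theorem]\label{th:main}
Let $X^+$ and $X^-$ be any compact sets that encircle $H^+$ and $H^-$. Then
$$\Vol(\hat X^+ \join \hat X^-) \ge \beta_{a,b},$$
with equality if and only if $\hat X^+$ and $\hat X^-$ are a standard pair.
\end{theorem}

A weak neck $N$ encircles its pseudosphere and satisfies $\hat N = N$
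(Lemma~\ref{l:weak}). Thus Theorem~\ref{th:main} contains Theorem~\ref{th:kup}.
It also contains the uniqueness of the minimum among weak necks, which is
conjectured in \cite[\S5.1]{K08}. At the other extreme, we can take both sets to
be the same convex body $C$, with support function
$h_C(\xi) = \max_{x \in C} x \cdot \xi$.

\begin{corollary}\label{c:convex}
If $C \subset \R^{(a,b)}$ is compact and convex and
$h_C(\xi) \ge \sqrt{|Q(\xi)|}$ for all $\xi$, then $\Vol C \ge \beta_{a,b}$.
Equality holds exactly for the images of $D_{a,b}$ under $\mathrm{O}(a,b)$. In
particular,
$$\Vol \conv(X^+ \cup X^-) \ge \beta_{a,b}$$
for any two compact sets $X^\pm \subset H^\pm$ whose inclusions are not
null-homotopic.
\end{corollary}

After a change of coordinates, this is a sharp inequality for normed spaces. If
a non-degenerate quadratic form $q$ on $\R^n$ has signature $(a,b)$ and
$|q(\xi)| \le \|\xi\|^2$, then the unit ball of the dual norm has volume at least
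$\beta_{a,b}|\det q|^{1/2}$. For example, let $K \subset \R^m$ be a symmetric
convex body with polar $K^\circ$, and take the norm
$\|\xi\|_{K^\circ} + \|\eta\|_K$ and the form $4\langle\xi,\eta\rangle$ on
$\R^m \times \R^m$. We recover Kuperberg's bound
$\Vol(K \times K^\circ) \ge 2^m\beta_{m,m}$. So that bound holds for every norm
that dominates this form, and in that generality its constant is the best
possible.

It is natural to hope that the hats can be removed from Theorem~\ref{th:main}
when the sets $X^\pm$ are cycles in $H^\pm$. This is false, and the light cone is
the exact threshold.

\begin{theorem}\label{th:steep}
Let $a,b \ge 2$ and $\Lambda > 1$. There are a smooth section $X^+$ of $H^+$ with
slope less than $\Lambda$, and a neck $N^-$ of $H^-$, such that
$\Vol(X^+ \join N^-) < \beta_{a,b}$. They can be chosen arbitrarily close to a
standard pair in the Hausdorff metric.
\end{theorem}

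Our last result concerns two weak necks of the same pseudosphere $H^+$. Let
$V(N) \in \bigwedge^a \R^{(a,b)}$ be the directed volume of the cone from the
origin to $N$. Kuperberg \cite[\S5.1]{K08} conjectured that
\begin{equation}\label{e:dot}
V(N_1) \cdot V(N_2) \ge (\Vol B_a)^2,
\end{equation}
and listed this as open for $a,b > 2$. The case $N_1 = N_2$ is
\cite[Conjecture 4]{K99}, and is proved there for $\min(a,b) \le 2$.

\begin{theorem}\label{th:dot}
Inequality \eqref{e:dot} holds for all weak necks when $a=b=3$. It also holds
when $a=3$, $b$ is arbitrary, and $N_1 = N_2$. In both cases there is equality
exactly when $N_1 = N_2$ is the unit sphere of a spacelike linear subspace.
\end{theorem}

The proof of Theorem~\ref{th:main} finds a weak neck inside each of the sets
$\hat X^\pm$. This step is a homogeneous version of a theorem of
Mart\'inez-Legaz and Svaiter \cite{MS}, according to which a minimal convex
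function above the duality pairing is the Fitzpatrick function of a maximal
monotone operator. Lemma~\ref{l:pairs} adapts their minimality argument, and
Lemma~\ref{l:select} adapts the maximality criterion of Burachik and Svaiter
\cite{BS}. See \cite{GMS,KS} for this theory in arbitrary signature. To estimate
the join of two weak necks we use a Gaussian contour integral, an idea that is
due to Berndtsson \cite{B} in the case of gradient graphs in signature $(m,m)$.
We give full proofs of both steps.

\section{A review}\label{s:review}

We state the lemmas of this section, and the first two of the next, for $H^+$.
The versions for $H^-$ follow by negating $Q$. This does not change the meaning
of encircling, since $-H^- = H^-$.

The map $x \mapsto (x_+/|x_+|,x_-)$ is a diffeomorphism from $H^+$ to
$S^{a-1} \times \R^b$. A \emph{fiber} of $H^+$ is the preimage of a set
$\{\theta\} \times \R^b$, so a section meets each fiber once. At a point $x$ where
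a section $N$ is differentiable, the tangent plane to the graph of $z$ is the
orthogonal sum $\R x \oplus T_xN$. Hence $Q$ is positive definite on $T_xN$ when
$\|Dz\| < 1$ and positive semidefinite when $\|Dz\| \le 1$, and conversely. Our
necks and weak necks are therefore those of \cite{K08}. The filled joins also
agree, since the region enclosed by the join of two necks is starlike
\cite[Lemma 2.2]{K08}.

\begin{lemma}\label{l:essential}
Let $X \subset H^+$ be compact, and suppose that its inclusion is not
null-homotopic. Then $X$ meets every fiber and encircles $H^+$.
\end{lemma}

\begin{proof}
The complement of a fiber is contractible, so it cannot contain $X$. A point $x$
in the fiber through the basis vector $e_1$ has $x \cdot e_1 = |x_+| \ge 1$. The
same conclusion holds for every $\xi \in H^+$ in place of $e_1$, because
$\mathrm{O}(a,b)$ is transitive on $H^+$ and preserves the hypothesis.
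\end{proof}

\begin{lemma}\label{l:weak}
A set $N \subset H^+$ is a weak neck if and only if it meets every fiber and
$x \cdot x' \le 1$ for all $x,x' \in N$. A weak neck encircles $H^+$ and
satisfies $\hat N = N$, and its images under $\mathrm{O}(a,b)$ are weak necks.
\end{lemma}

\begin{proof}
If $N$ is a weak neck, then $2 - 2x \cdot x' = Q(x-x') \ge 0$. Conversely, if
$x \cdot x' \le 1$ on $N$, then $Q(sx-tx') \ge (s-t)^2 \ge 0$ for $s,t \ge 0$. So
the cone over $N$ is the graph of a 1-Lipschitz map $z$. Its domain is $\R^a$ if
$N$ meets every fiber, and $|z(u)| < |u|$ for $u \ne 0$ because $N \subset H^+$.

If $N$ is a weak neck, then $x \cdot x' \le 1$ on $\conv(N \cup \{0\})$ by
bilinearity. Thus $\hat N$ is a weak neck that contains $N$, and so it equals $N$.
The remaining claims follow from Lemma~\ref{l:essential}, because the inclusion of
a section is a homotopy equivalence.
\end{proof}

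We will use the area formula and Stokes' theorem for Lipschitz maps \cite{F}. The
former says that if $S:\R^k \to \R^k$ is Lipschitz, then
$$\int f(x)\,|\det DS(x)|\,dx = \int \sum_{S(x) = p} f(x)\,dp$$
whenever $f$ is non-negative or the left side converges absolutely.

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

The plan is to shrink the convex hull of $X^+$ until it only just encircles
$H^+$. What is left will meet $H^+$ in a weak neck.

Let $\mathcal{A}$ be the family of compact convex sets that contain the origin
and encircle $H^+$. By homogeneity, a compact convex set $C$ with $0 \in C$
belongs to $\mathcal{A}$ if and only if
\begin{equation}\label{e:dominate}
Q(\xi) \le h_C(\xi)^2 \qquad \text{for all } \xi \in \R^{(a,b)}.
\end{equation}
The intersection of a chain in $\mathcal{A}$ is in $\mathcal{A}$, since for each
$\xi \in H^+$ the sets $C \cap \{x \cdot \xi \ge 1\}$ are compact, non-empty and
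nested. By Zorn's lemma, every member of $\mathcal{A}$ contains a minimal member.

\begin{lemma}\label{l:pairs}
If $C$ is a minimal member of $\mathcal{A}$, then $x \cdot p \le 1$ for all
$x,p \in C$.
\end{lemma}

\begin{proof}
Fix $p \in C$, let $c = \max(1,Q(p))^{1/2}$, and let
$C' = \{x \in C \mid x \cdot p \le c\}$. Then $0 \in C'$, and by the minimax
theorem,
$$h_{C'}(\xi)
  = \max_{x \in C}\,\inf_{\lambda \ge 0}
    \bigl(x \cdot \xi + \lambda(c - x \cdot p)\bigr)
  = \inf_{\lambda \ge 0} \bigl(h_C(\xi-\lambda p) + \lambda c\bigr).$$
Put $\eta = \xi-\lambda p$. We have $Q(\eta) \le h_C(\eta)^2$,
$\eta \cdot p \le h_C(\eta) \le c\,h_C(\eta)$, and $Q(p) \le c^2$. Therefore
$$Q(\xi) = Q(\eta) + 2\lambda\,\eta \cdot p + \lambda^2Q(p)
  \le \bigl(h_C(\eta) + \lambda c\bigr)^2.$$
So $C'$ satisfies \eqref{e:dominate}, and $C' = C$ by minimality. In particular
$p \in C'$, which says that $Q(p) \le c$. This forces $c=1$.
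\end{proof}

\begin{lemma}\label{l:select}
Every member of $\mathcal{A}$ contains a weak neck of $H^+$.
\end{lemma}

\begin{proof}
Let $C \in \mathcal{A}$ be minimal. By Lemmas~\ref{l:weak} and \ref{l:pairs}, it
is enough to show that $C \cap H^+$ meets every fiber. Fix a non-zero
$u \in \R^a$. The set
$$\mathcal{K} = \{(x,r) \mid r \ge 0,\ x \in rC\} \subset \R^n \times \R$$
is a closed convex cone. Let $(x,r)$ be its nearest point to $((2u,0),0)$ in the
Euclidean metric. The difference $((2u-x_+,-x_-),-r)$ is Euclidean-orthogonal to
$(x,r)$, and it has non-positive Euclidean inner product with $(p,1)$ for every
$p \in C$. In terms of $\xi = (2u-x_+,x_-)$, these two statements say that
$$x \cdot \xi = r^2, \qquad h_C(\xi) \le r.$$
Now $Q(\xi) \le r^2$ by \eqref{e:dominate}, and $Q(x) \le r^2$ by
Lemma~\ref{l:pairs}. Hence
$$4|x_+ - u|^2 = Q(x-\xi) = Q(x) + Q(\xi) - 2r^2 \le 0.$$
It follows that $x_+ = u$ and $Q(x) = r^2$. Since $x \ne 0$, we have $r>0$. Then
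$x/r$ is a point of $C \cap H^+$ in the fiber over $u/|u|$.
\end{proof}

Next, consider two sections of $H^+$ and $H^-$ of any slope, given by maps $z$
and $w$. For $u \in \R^a$ and $v \in \R^b$, write
$$x = (u,z(u)), \qquad y = (w(v),v), \qquad s = \sqrt{Q(x)},
  \qquad t = \sqrt{-Q(y)}.$$
The filled join of the sections is the image of $\{s+t \le 1\}$ under the map
$S(u,v) = x+y$. The Jacobian of $S$ is
$$J(u,v) = \det\bigl(I - Dw(v)Dz(u)\bigr),$$
and we define the \emph{signed volume} of the join to be
$$\sigma = \int_{s+t \le 1} J\,du\,dv.$$
The function $J$ is unchanged when $u$ and $v$ are separately multiplied by
positive scalars. So the image of the measure $J\,du\,dv$ under $(s,t)$ is a
constant multiple of $s^{a-1}t^{b-1}\,ds\,dt$. Comparing with $z=w=0$, we get
\begin{equation}\label{e:radial}
\int f(s,t)J\,du\,dv = \frac{\sigma}{\beta_{a,b}} \int f(|u|,|v|)\,du\,dv
\end{equation}
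whenever the right side converges absolutely.

\begin{lemma}\label{l:contour}
For any two sections,
$$\frac{\sigma}{\beta_{a,b}} = 1 + (2\pi)^{-n/2}
  \int e^{-(s^2+t^2)/2}\bigl(1-\cos(x \cdot y)\bigr)J\,du\,dv.$$
\end{lemma}

\begin{proof}
Extend $Q$ to a complex quadratic form on $\C^n$. The holomorphic form
$$\omega = e^{-Q(\zeta)/2}\,d\zeta_1 \wedge \cdots \wedge d\zeta_n$$
is closed. For $0 \le \tau \le 1$, let
$\Phi_\tau(u,v) = (u,\tau z(u)) + i(\tau w(v),v)$. Then
$$\operatorname{Re} Q(\Phi_\tau)
  = |u|^2 - \tau^2|z(u)|^2 + |v|^2 - \tau^2|w(v)|^2 \ge c(|u|^2+|v|^2)$$
for some $c>0$, while the derivatives of $\Phi$ in $(\tau,u,v)$ grow at most
linearly. Apply Stokes' theorem on the product of $[0,1]$ with a ball, and let
the radius go to infinity. We obtain
$\int \Phi_1^*\omega = \int \Phi_0^*\omega$. After cancelling a factor of $i^b$,
this reads
$$\int e^{-(s^2+t^2)/2 - i\,x \cdot y}J\,du\,dv = (2\pi)^{n/2}.$$
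Subtract the real part from \eqref{e:radial} with $f = e^{-(s^2+t^2)/2}$.
\end{proof}

\begin{lemma}\label{l:join}
If $N^\pm$ are weak necks, then $\Vol(N^+ \join N^-) = \sigma \ge \beta_{a,b}$,
with equality exactly for standard pairs.
\end{lemma}

\begin{proof}
The matrix $Dw\,Dz$ has norm at most 1, so $J \ge 0$. Thus
$\sigma \ge \beta_{a,b}$ by Lemma~\ref{l:contour}. The preimage $S^{-1}(p)$ is the
fixed set of the 1-Lipschitz map $(u,v) \mapsto p - (w(v),z(u))$ of Euclidean
space, so it is convex. It therefore meets the open set $\{s+t<1\}$ in zero, one,
or infinitely many points. By the area formula, the last case occurs only for a
null set of $p$, and $\sigma$ is the volume of the image. The set $\{s+t=1\}$ and
its image are null.

Standard pairs give equality, because $\mathrm{O}(a,b)$ preserves volume.
Conversely, suppose that $\sigma = \beta_{a,b}$. By homogeneity, $x \cdot y$ is a
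non-zero multiple of $2\pi$ only on a null set. So Lemma~\ref{l:contour} shows
that $x \cdot y = 0$ almost everywhere on $\{J>0\}$. We have to extend this to
$\{J=0\}$, which can be large for weak necks.

Fix a $v$ at which $w$ is differentiable, and such that $J(u,v) = 0$ for almost
every $u$ outside of the closed set $E = \{u \mid x(u) \cdot y(v) = 0\}$. Almost
every $v$ qualifies. Let $B = Dw(v)$, and let $T = \{(B\eta,\eta)\}$ be the tangent
plane to the graph of $w$. Then $Q \le 0$ on $T$, and $y(v) \in T$ by Euler's
identity. The map
$$\pi(u) = u - Bz(u)$$
has Jacobian $J$. It is properly homotopic to the identity, hence proper and
onto. By the area formula, it sends the complement of $E$ to a null set. So
$\pi(E)$ is closed and dense, and it must be all of $\R^a$.

Given any $u$, choose $u' \in E$ with $\pi(u') = \pi(u)$. Then $d = x(u)-x(u')$
lies in $T$. But $Q(d) \ge 0$ because $z$ is 1-Lipschitz, so $Q(d) = 0$. The
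Cauchy--Schwarz inequality for $-Q$ on $T$ now gives $d \cdot y(v) = 0$. Hence
$x(u) \cdot y(v) = 0$ for all $u$, and by continuity for all $v$.

The linear spans of $N^+$ and $N^-$ are thus orthogonal. They project onto $\R^a$
and $\R^b$, so their dimensions are exactly $a$ and $b$, and they are the graphs
of $z$ and $w$. The first is spacelike and the second is its orthogonal
complement, so the pair is standard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{l:select}, applied to $\conv(X^\pm \cup \{0\})$, there are weak
necks $N^\pm \subseteq \hat X^\pm$. The inequality follows from
Lemma~\ref{l:join}.

If equality holds, then $N^\pm$ is a standard pair. After an isometry, they are
the unit spheres of $\R^a$ and $\R^b$. We claim that $\hat X^+ = N^+$; the
argument for $\hat X^-$ is the same. Otherwise there is a $p \in \hat X^+$ with
$p_- \ne 0$ and $|p_+| > 1$. For $0 < \eps < 1$, the set
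$\conv(X^+ \cup \{0\})$ contains
$$\bigl(\eps p_+ + (1-\eps)B_a\bigr) \times \{\eps p_-\}.$$
Let $\rho = (1+\eps^2|p_-|^2)^{1/2}$. If $\eps$ is small, then
$\eps|p_+| < \rho < 1-\eps+\eps|p_+|$. So $(\rho\theta,\eps p_-) \in \hat X^+$ for
all $\theta$ in a non-empty open set $U \subseteq S^{a-1}$. It follows that
$\hat X^+ \join \hat X^-$ contains the points
$$(s\rho\theta,\ s\eps p_- + \eta), \qquad
  \theta \in U, \quad 1/\rho < s < 1, \quad |\eta| < 1-s.$$
They form a non-empty open set which is disjoint from
$N^+ \join N^- = D_{a,b}$. This contradicts equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:convex}]
The set $C$ contains the origin because $h_C \ge 0$, and it encircles both
pseudospheres. With $X^\pm = C$ we have $\hat X^+ \join \hat X^- \subseteq C$,
which gives the inequality. If equality holds, then $C$ contains an isometric
image of $D_{a,b}$ of the same volume, and by convexity they coincide. For the
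last claim, take $C = \conv(X^+ \cup X^-)$. Lemma~\ref{l:essential} gives
$h_C \ge \sqrt{|Q|}$ where $Q \ne 0$, and continuity gives it everywhere.
\end{proof}

\section{Steeper sections}\label{s:steep}

In this section we prove Theorem~\ref{th:steep}. We give $X^+$ a fine coil and
$N^-$ a single tooth, with one steep side and one shallow side. The join of the
coil with the steep side has small loops, and we arrange that they all point
inward. The signed volume counts the interior of each loop twice. The signed
volume is also very close to $\beta_{a,b}$, by Lemma~\ref{l:contour}, so the true
volume is smaller.

Fix $1 < \lambda < \min(\Lambda,3/2)$ and $1/\lambda < \mu < 1$. Let
$\gamma = (\gamma_1,\gamma_2):\R \to \R^2 \subseteq \R^b$ be the path of period 1
that runs at speed $\lambda$ around the equilateral triangle with vertices
$$\gamma(0) = (0,0), \qquad \gamma(1/3) = (\lambda/3,0), \qquad
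  \gamma(2/3) = (\lambda/6,\lambda\sqrt{3}/6).$$
Let $m$ be a large integer, and put $\delta = m^{-3}$ and $\eps = m^{-4}$. Define
$$z(u) = \begin{cases}
  \eps u_2\,\gamma\bigl(u_1/(\eps u_2)\bigr) & \text{if } 0 < u_1 < u_2/m, \\
  0 & \text{otherwise,} \end{cases}$$
and $w(v) = \psi(v)e_1$, where
$$\psi(v) = \max\Bigl(0,\ \min\Bigl(\mu v_1,\ \frac{\delta v_2-v_1}{2}\Bigr)\Bigr).$$
The coil makes exactly $m^3$ turns, so $z$ is continuous. In the coil,
$\partial_1z = \gamma'$ and $\partial_2z = O(1/m)$, so the slope of $z$ is at most
$\lambda + O(1/m)$. The slope of $w$ is $\mu$. The steep side of the tooth is the
wedge
$$R = \Bigl\{v \Bigm| 0 < v_1 < \frac{\delta v_2}{1+2\mu}\Bigr\}.$$
We have $\psi = \mu v_1$ on $R$, and $|\nabla\psi| \le 3/5$ almost everywhere else.
Let $W$ be the filled join of these two sections.

\begin{lemma}\label{l:signed}
The signed volume is $\sigma = \beta_{a,b} + O(m^{-9})$.
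\end{lemma}

\begin{proof}
The Jacobian is bounded uniformly in $m$, and
$$1-\cos(x \cdot y) \le |u|^2|w(v)|^2 + |z(u)|^2|v|^2.$$
The map $z$ is supported in a wedge of angle at most $1/m$, with
$|z(u)| \le \eps|u|$. The map $w$ is supported in a wedge of angle at most
$\delta$, with $|w(v)| \le \delta|v|$. So the integral in Lemma~\ref{l:contour} is
$O(\eps^2/m + \delta^3)$.
\end{proof}

\begin{lemma}\label{l:loops}
As $m \to \infty$, the quantity $m^8(\sigma - \Vol W)$ has a positive limit.
\end{lemma}

\begin{proof}
Let $\ell = s+t$. The gauge function of the starlike set $W$ at a point $P$ is the
minimum of $\ell$ on $S^{-1}(P)$. Thus
$n!\Vol W = \int \max_{S^{-1}(P)} e^{-\ell}\,dP$. By \eqref{e:radial}, we also have
$n!\,\sigma = \int e^{-\ell}J\,du\,dv$. The area formula gives
$$n!\,(\sigma - \Vol W) = \int \Delta(P)\,dP, \qquad
  \Delta(P) = \sum_{S^{-1}(P)} (\sgn J)e^{-\ell} - \max_{S^{-1}(P)} e^{-\ell}.$$
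Write $P = (p_1,p',q)$, where $p' = (p_2,\ldots,p_a)$ and $q \in \R^b$. Then
$S(u,v) = P$ exactly when
$$u = (u_1,p'), \qquad v = q-z(u), \qquad
  F(u_1) := u_1 + \psi\bigl(q-z(u_1,p')\bigr) = p_1.$$
Here $F$ is piecewise linear, $F(u_1)-u_1$ is bounded, and
$J = 1-\langle\nabla\psi,\partial_1z\rangle = F'$. So for almost every $P$, the set
$S^{-1}(P)$ has $k$ points with $J<0$ and $k+1$ points with $J>0$, for some
$k \ge 0$. Consequently $\Delta = 0$ if $k=0$, and $\Delta$ depends only on the
differences between the values of $e^{-\ell}$. Since $3\lambda/5 < 1$, a point
with $J<0$ has $0 < u_1 < p_2/m$ and $v \in R$.

Put $I(p',q) = \int \Delta\,dp_1$. We first bound $I$, with constants that do not
depend on $m$, $p'$ or $q$. We may assume that $p_2 > 0$, since otherwise $I=0$.
Two solutions of $F(u_1) = p_1$ differ by at most $\eps p_2$. As a function of
$u_1$, $\ell$ is uniformly Lipschitz and is at least $(|p'|+|q|)/2$. So
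$$|\Delta| \le Ck\,\eps p_2\,e^{-(|p'|+|q|)/2}.$$
Moreover $\int k\,dp_1 = \int \max(-F',0)\,du_1 \le p_2/m$. Therefore
\begin{equation}\label{e:dom}
m^5|I(p',q)| \le Cp_2^2\,e^{-(|p'|+|q|)/2}.
\end{equation}
Now write $q = (\delta\rho,q')$, where $q' = (q_2,\ldots,q_b)$. Then
\begin{equation}\label{e:scaled}
n!\,m^8(\sigma - \Vol W) = \int m^5I(p',\delta\rho,q')\,d\rho\,dp'\,dq'.
\end{equation}
The integrand vanishes unless $q$ is within $\eps p_2$ of $R$, which implies that
$|\rho| \le |q_2|+p_2$. Together with \eqref{e:dom}, this lets us apply dominated
convergence.

To find the pointwise limit, fix $\rho$, $p'$ and $q'$, with $p_2>0$. Implied
constants may now depend on them. Recall that $\eps = o(\delta)$. If $\rho < 0$ or
$\rho > q_2/(1+2\mu)$, then for large $m$ the point $v$ is never in $R$, and $I=0$.
Suppose instead that $0 < \rho < q_2/(1+2\mu)$. Then for large $m$ the point $v$ is
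always in $R$. Substitute
$$u_1 = \eps p_2r, \qquad p_1 = \mu q_1 + \eps p_2\tau.$$
For $0 \le r \le m^3$, the equation $F(u_1) = p_1$ becomes
$$G(r) := r - \mu\gamma_1(r) = \tau.$$
On this range of $r$ we have $\ell = |p'|+|q'|+O(1/m)$, and
$$\frac{ds}{du_1} = \frac{u_1 - \langle z,\gamma'\rangle}{s} = O(1/m), \qquad
  \frac{dt}{du_1} = -\frac{\langle v-\psi\nabla\psi,\gamma'\rangle}{t}
  = -\frac{q_2}{|q'|}\gamma_2'(r) + O(\delta).$$
Two solutions $r$ and $\tilde r$ of $G = \tau$ differ by at most 1, so
$$e^{-\ell(r)} - e^{-\ell(\tilde r)}
  = \eps p_2M\bigl(\gamma_2(r) - \gamma_2(\tilde r) + O(1/m)\bigr),
  \qquad M = \frac{q_2}{|q'|}\,e^{-|p'|-|q'|} > 0.$$
The number of solutions is bounded. Thus for almost every $\tau \in [1,m^3-1]$,
$$\Delta = \eps p_2M\bigl(\Delta_0(\tau) + O(1/m)\bigr), \qquad
  \Delta_0(\tau) = \sum_{G(r)=\tau} (\sgn G'(r))\gamma_2(r)
  - \max_{G(r)=\tau} \gamma_2(r).$$
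The function $\Delta_0$ has period 1. Outside of $-1 \le \tau \le m^3+1$ we have
$\Delta = 0$, and the two remaining intervals contribute $O(\eps^2)$ to $I$. Since
$\eps^2m^3 = m^{-5}$,
$$m^5I \longrightarrow p_2^2M \int_0^1 \Delta_0(\tau)\,d\tau.$$

Finally, on the base of the triangle, $G' = 1-\mu\lambda < 0$ and $\gamma_2 = 0$.
In the interiors of the other two sides, $G' > 0$ and $\gamma_2 > 0$. So
$\Delta_0(\tau)$ is the sum of $k+1$ positive numbers, minus the largest of them.
It is non-negative, and it is positive almost everywhere on the interval
$G((0,1/3))$, where $k \ge 1$. Hence the limit of \eqref{e:scaled} is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:steep}]
By Lemmas~\ref{l:signed} and \ref{l:loops}, $\Vol W < \beta_{a,b}$ for large $m$.
The sections converge to a standard pair as $m \to \infty$. To make them smooth,
fix $m$ and average $z \circ g$ over $g \in \mathrm{SO}(a)$, against a smooth
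probability density concentrated near the identity. Do the same for $w$. The
averages are homogeneous and smooth away from the origin, and their slopes are no
larger than before. As the densities concentrate, the filled joins converge to
$W$ in the Hausdorff metric. Volume is upper semicontinuous on compact sets, so
the strict inequality persists.
\end{proof}

\section{Two spacelike necks}\label{s:dot}

In the notation of Section~\ref{s:proof}, the directed volume of a weak neck $N$
of $H^+$ is
$$V(N) = \int_{s \le 1} \partial_1x \wedge \cdots \wedge \partial_ax\,du.$$
It is equivariant under the identity component of $\mathrm{O}(a,b)$. Decompose it
as $V = \sum V_k$, with $V_k \in \bigwedge^{a-k}\R^a \otimes \bigwedge^k\R^b$. Then
$V \cdot V = \sum (-1)^k|V_k|^2$.

\begin{lemma}\label{l:center}
Every weak neck can be moved by the identity component of $\mathrm{O}(a,b)$ to a
position in which $V_1 = 0$.
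\end{lemma}

\begin{proof}
For a linear map $B:\R^a \to \R^b$ with $\|B\|<1$, let $T_B$ be the unit
$a$-vector of its oriented graph. The identity component permutes these
$a$-vectors transitively. We have
$$V \cdot T_B = \det(I-B^TB)^{-1/2} \int_{s \le 1} \det(I-B^TDz)\,du.$$
The integrand is the Jacobian of $u \mapsto u-B^Tz(u)$ and is non-negative. The
domain contains $B_a$. By a degree argument, the image of $B_a$ contains a ball of
radius $1-\max_{|u|=1}|z(u)|$. So the integral is bounded below by a positive
constant, and $V \cdot T_B \to \infty$ as $\|B\| \to 1$. Thus $V \cdot T_B$ has a
minimum, which we move to $B=0$. The derivative there is a pairing with $V_1$, so
$V_1 = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dot}]
First let $a=b=3$, with standard bases $e_i$ of $\R^a$ and $f_i$ of $\R^b$. Move
both necks so that $V = V(N_2)$ has $V_1 = 0$. As a representation of
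$\mathrm{SO}(3) \times \mathrm{SO}(3)$, the space $\R^3 \otimes \bigwedge^2\R^3$ is
the space of $3 \times 3$ matrices. So after a further rotation, $V_2$ is
diagonal. Then $V$ is a linear combination of the monomials
$$g_A = g_1 \wedge g_2 \wedge g_3, \qquad A \subseteq \{1,2,3\},$$
where $g_i = f_i$ if $i \in A$ and $g_i = e_i$ otherwise.

Let $\iota(x_+,x_-) = (x_-,x_+)$. It sends $g_A$ to $g_{A^c}$. Identify
$e_1 \wedge e_2 \wedge e_3 \wedge f_1 \wedge f_2 \wedge f_3$ with 1. Then
$g_A \wedge g_{A^c} = (-1)^{|A|} = g_A \cdot g_A$, while every other basis monomial
$U$ has $U \wedge g_{A^c} = 0 = U \cdot g_A$. Hence $U \cdot V = U \wedge \iota V$
for every 3-vector $U$. Now $\iota N_2$ is a weak neck of $H^-$. Applying
\eqref{e:radial} and Lemma~\ref{l:join} to $N_1$ and $\iota N_2$, we get
$$V(N_1) \cdot V(N_2) = V(N_1) \wedge \iota V(N_2)
  = \int_{s,t \le 1} J\,du\,dv
  = \frac{\sigma}{\beta_{3,3}}(\Vol B_3)^2 \ge (\Vol B_3)^2.$$
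If equality holds, then $N_1$ and $\iota N_2$ are a standard pair. Then $N_2$ is
given by a linear map, which is zero because $V_1 = 0$. So both $N_2$ and $N_1$ are
the unit sphere of $\R^a$.

Now let $a=3$, let $b$ be arbitrary, and put $N = N_1 = N_2$ in the position of
Lemma~\ref{l:center}. Then $V \cdot V \ge |V_0|^2 - |V_3|^2$. Parametrize $N$ by
$\theta \in S^2$ as $x = ((\cosh\alpha)\theta,(\sinh\alpha)\zeta)$, with
$\alpha \ge 0$ and $|\zeta| = 1$. Then
$V = \frac13\int_{S^2} x \wedge \partial_1x \wedge \partial_2x$, where
$\partial_1,\partial_2$ is an oriented orthonormal frame. Almost everywhere on
$\{\alpha>0\}$,
$$0 \le Q(\partial_ix)
  = \cosh^2\alpha - (\partial_i\alpha)^2 - (\sinh^2\alpha)|\partial_i\zeta|^2.$$
Therefore
$$|V_0| = \frac13\int_{S^2}\cosh^3\alpha, \qquad
  |V_3| \le \frac13\int_{S^2}\sinh\alpha\,\cosh^2\alpha.$$
By the Cauchy--Schwarz inequality,
$$V \cdot V \ge \frac19\Bigl(\int_{S^2} e^{\alpha}\cosh^2\alpha\Bigr)
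  \Bigl(\int_{S^2} e^{-\alpha}\cosh^2\alpha\Bigr)
  \ge \Bigl(\frac13\int_{S^2}\cosh^2\alpha\Bigr)^2 \ge (\Vol B_3)^2,$$
with equality only if $\alpha$ vanishes identically.
\end{proof}

\section{Open problems}

We have not proved \eqref{e:dot} in general. The argument in signature $(3,3)$
depends on diagonalizing the directed volume, and in large signatures the group
$\mathrm{O}(a,b)$ is too small to do this.

We also do not know whether Corollary~\ref{c:convex} holds for mixed volumes.
Suppose that compact convex sets $C^+$ and $C^-$ encircle $H^+$ and $H^-$. Is the
mixed volume of $a$ copies of $C^+$ and $b$ copies of $C^-$ always at least
$\beta_{a,b}$? The corollary is the case $C^+ = C^-$.

Finally, Theorem~\ref{th:steep} leaves open the infimum of $\Vol(X^+ \join X^-)$
over all pairs of sections when $a,b \ge 2$. We do not know whether it is
positive.

\end{document}
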